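\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\infspec}{inf\,spec}

\begin{document}

\title[Baryons in two-dimensional QCD]{Baryons of two-dimensional QCD\\ in the limit of many colors}
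\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the light-front Hamiltonian of $SU(N)$ quantum chromodynamics in two space-time dimensions, with one flavor of massive quarks and without cutoffs. For every baryon number we prove that the lowest mass, divided by $N$, converges to the infimum of a Hartree--Fock functional on a Grassmannian. This confirms, for this model, the description of baryons as solitons proposed by Witten and Rajeev. We also show that the soliton of baryon number one exists, that the baryon contains of order $N$ antiquarks, and that for light quarks its mass is that of a sine-Gordon kink.
\end{abstract}


\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
In 1979 Witten \cite{W} argued that, when the number $N$ of colors is large, baryons have masses of order $N$ and behave like solitons of a classical theory. The standard testing ground for this picture is QCD in two dimensions, whose mesons were determined by 't~Hooft \cite{tH}. There the classical theory was identified by Salcedo, Levit and Negele \cite{SLN} in equal-time quantization, and by Rajeev \cite{R} on the light front; see also \cite{Y,BHR}. These derivations are formal. There is much numerical work, both at finite $N$ \cite{HBP,G} and on the classical problem \cite{SLN,Br}, but we know of no proof that the masses of the quantum theory converge to the classical ones. Here we give such a proof for the light-front Hamiltonian.

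The classical problem is the following. We regard elements of $L^2(\R)$ as functions of the momentum $p$ and write $x=i\partial_p$, so that $U_k=e^{-ikx}$ acts by $U_kf(p)=f(p+k)$. Let $\Pi=\id_{\{p<0\}}$ be the Dirac sea. Consider orthogonal projections $\gamma$ for which $Q=\gamma-\Pi$ is Hilbert--Schmidt. The function $n_\gamma(p)=\int|Q(p,q)|^2dq$ is the density of quarks for $p>0$ and of antiquarks for $p<0$. The baryon number $\int\sgn(p)\,n_\gamma(p)\,dp$ is an integer \cite[Lemma~2]{HLS}, and $\cG_B$ denotes the set of those $\gamma$ for which it equals $B$. For a quark mass $m>0$, put
\begin{equation}\label{def:E}
\cE(\gamma)=\int_\R\Big(|p|+\frac{m^2}{|p|}\Big)n_\gamma(p)\,dp+\int_0^\infty\|(1-\gamma)U_k\gamma\|_2^2\,\frac{dk}{k^2}\,,
\qquad \mu(B)=\frac12\inf_{\cG_B}\cE\,,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Up to a factor of two, $\cE$ is the energy of \cite{R}; see \eqref{rajeev} below.

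\subsection{Asymptotics of the baryon mass}
Let $\bP$ and $\bH$ be the light-front momentum and Hamiltonian, acting in the space $\cH_{N,B}$ of color singlets with baryon number $B$. They are defined in Section~\ref{sec:H}, in units in which the gauge coupling satisfies $g^2N=2\pi$. The lowest mass $M_N(B)\geq0$ is given by $M_N(B)^2=\infspec\bP\bH$.

\begin{theorem}\label{thm:main}
For every $m>0$ and $B\in\Z$ one has $M_N(B)\le N\mu(B)$ for all $N\ge2$, and
\begin{equation}
\lim_{N\to\infty}\frac{M_N(B)}N=\mu(B)\,.
\end{equation}
\end{theorem}

The two bounds are proved in Sections~\ref{sec:ub} and~\ref{sec:lb}. The argument gives no rate of convergence.

With finitely many momentum modes the problem would be a classical limit in the sense of \cite{S1}. One can also view the colors as $N$ particles with a mean-field interaction, as in \cite{LNR}. Each of these particles is a quantum field, however, the interaction is confining, and the baryon number is not continuous under weak limits. The main task is to show that it cannot escape into a dilute cloud of quarks. We measure the positions of the particles of one color and use confinement to show that the baryon number of every other color stays near these points. Further measurements then make two colors almost uncorrelated. This second step is the conditioning argument behind the information-theoretic de Finetti theorem \cite{BH}, with a variance in place of the entropy as in \cite{BRS}. That theorem was applied to Bose gases in \cite{Ro,JV}. We finish with a decomposition into clusters in the spirit of \cite{L}.

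\subsection{The soliton of baryon number one}
The energy of a state is the expectation of $(\bP+\bH)/2$, and its infimum is $M_N(B)$. For a singlet $\Psi$, let $n_\Psi(p)$ and $n_\Psi(-p)$, $p>0$, be the momentum densities of its quarks and antiquarks, divided by $N$.

\begin{theorem}\label{thm:soliton}
For every $m>0$, the set $\cM$ of minimizers of $\cE$ in $\cG_1$ is non-empty, and
\begin{equation}
\alpha:=\inf_{\gamma\in\cM}\int_{-\infty}^0n_\gamma(p)\,dp>0\,.
\end{equation}
If $\Psi_N\in\cH_{N,1}$ are unit vectors with $\langle\Psi_N|\bP+\bH|\Psi_N\rangle\le2M_N(1)+o(N)$, then the distance in $L^1(\R,(|p|+|p|^{-1})dp)$ from $n_{\Psi_N}$ to the convex hull of $\{n_\gamma:\gamma\in\cM\}$ tends to zero. In particular, the expected number of antiquarks in $\Psi_N$ is at least $(\alpha-o(1))N$.
\end{theorem}

The proof is in Section~\ref{sec:soliton}, and it also applies along subsequences. Hence the valence approximation, which keeps $N$ quarks and no antiquarks, overestimates the mass by an amount of order $N$. The presence of antiquarks was predicted from a variational ansatz in \cite{JKR}.

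\subsection{The chiral limit}
For light quarks the mass can be computed explicitly.

\begin{theorem}\label{thm:chiral}
For every $B\in\Z$,
\begin{equation}\label{eq:chiral}
\lim_{m\to0}\frac{\mu(B)^2}{m}=\frac{8}{\sqrt3\,\pi}\,B^2\,.
\end{equation}
Moreover, if $\gamma_m$ minimizes $\cE$ in $\cG_1$, then
\begin{equation}\label{eq:sea}
\lim_{m\to0}\int_{-\infty}^0n_{\gamma_m}(p)\,dp=\frac{42\,\zeta(3)}{\pi^4}-\frac12\approx0.0183\,.
\end{equation}
\end{theorem}

This is proved in Section~\ref{sec:chiral}. The lightest meson of 't~Hooft has $m_\pi^2\sim2\pi m/\sqrt3$, so \eqref{eq:chiral} reads $\mu(B)\sim\frac2\pi|B|\,m_\pi$. This is the sine-Gordon value obtained from an ansatz in \cite{SLN}. On the light front, the valence ansatz has been used as the description of the baryon for small $m$ \cite{JKR,K}. It gives the larger constant $\pi/\sqrt3$ in \eqref{eq:chiral} and zero in \eqref{eq:sea}, so it does not become exact as $m\to0$. Note that $N\to\infty$ is taken first. At fixed $N$, bosonization predicts a different power of $m$ \cite{St}.

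\section{Light-front Hamiltonian}\label{sec:H}

We first define the model, and then express the energy of a singlet in terms of two of its colors.

Let $\cF_N$ be the fermionic Fock space with vacuum $\Omega$, quark fields $b_a(p)$ and antiquark fields $d_a(p)$, where $1\le a\le N$ and $p>0$. It is the graded tensor product of $N$ copies of $\cF_1$. We set $\psi_a(p)=b_a(p)$ and $\psi_a(-p)=d_a^*(p)$ for $p>0$, and $\psi_a^*(f)=\int f(p)\psi_a^*(p)\,dp$. The group $SU(N)$ acts on quarks in the fundamental representation and on antiquarks in its conjugate. The space $\cH_{N,B}$ consists of the invariant vectors in which the number of quarks exceeds that of antiquarks by $NB$. By invariance under diagonal matrices, this excess is exactly $B$ in each color.

Let $\bP$ and $\bT$ be the sums of $p$ and of $1/p$ over all quarks and antiquarks. For $k>0$ the currents $J_{ab}(k)=\int\psi_a^*(p)\psi_b(p+k)\,dp$ are
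\begin{equation}\label{def:J}
J_{ab}(k)=\int_0^\infty\big(b_a^*(p)b_b(p+k)-d_b^*(p)d_a(p+k)\big)dp+\int_0^kd_a(k-p)b_b(p)\,dp\,.
\end{equation}
Each Fock component of $J_{ab}(k)\Psi$ is a locally square integrable function of $k$, and as such depends continuously on $\Psi\in\cF_N$. With $\tilde J_{ab}=J_{ab}-N^{-1}\delta_{ab}\sum_cJ_{cc}$, define
\begin{equation}\label{def:H}
\langle\Psi|\bH|\Psi\rangle=m^2\langle\Psi|\bT|\Psi\rangle+\frac1N\sum_{a,b}\int_0^\infty\|\tilde J_{ab}(k)\Psi\|^2\,\frac{dk}{k^2}
\end{equation}
on all $\Psi\in\cH_{N,B}$ for which the right side is finite. This is the usual light-front Hamiltonian \cite{HBP}, written in terms of currents as in \cite{KS}. We take it as the definition of the model.

The form \eqref{def:H} is non-negative and lower semicontinuous, hence closed. It is densely defined. Indeed, for a singlet with finitely many components, all smooth and compactly supported in positive momenta, $\tilde J_{ab}(k)\Psi$ vanishes for large $k$ and is $O(k)$ as $k\to0$. The form is invariant under $e^{iy\bP}$, so the self-adjoint operator $\bH$ commutes with $\bP$. Dilations of the momenta map $(\bP,\bH)$ to $(s\bP,s^{-1}\bH)$. The joint spectrum is invariant under these maps, and therefore
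\begin{equation}\label{mass}
2M_N(B)=\infspec(\bP+\bH)\,.
\end{equation}

For a unit vector $\Psi\in\cF_N$, the density matrix of the first color is defined by $\langle g|\gamma_\Psi f\rangle=\langle\Psi|\psi_1^*(f)\psi_1(g)\Psi\rangle$. It satisfies $0\le\gamma_\Psi\le1$. For any $0\le\gamma\le1$ we put
\[
\gamma_+=\Pi^\perp\gamma\,\Pi^\perp\,,\qquad\gamma_-=\Pi(1-\gamma)\Pi\,.
\]
These operators will always be trace class, and $n_\gamma$ denotes the diagonal of the kernel of $\gamma_++\gamma_-$. Since
\begin{equation}\label{Qsquare}
(\gamma-\Pi)^2=\gamma_++\gamma_--\gamma(1-\gamma)\,,
\end{equation}
this extends the earlier definition, and $n_\Psi=n_{\gamma_\Psi}$ for singlets. We write
\[
P(\gamma)=\int|p|\,n_\gamma\,,\qquad T(\gamma)=\int\frac{n_\gamma}{|p|}\,,\qquad K(\gamma)=\int\big(|p|+|p|^{-1/2}\big)n_\gamma\,,
\]
\[
V(\gamma)=\int_0^\infty\|(1-\gamma)^{1/2}U_k\gamma^{1/2}\|_2^2\,\frac{dk}{k^2}\,,\qquad W(\Psi)=\int_0^\infty\|J_{12}(k)\Psi\|^2\,\frac{dk}{k^2}\,.
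\]
Thus $\cE=P+m^2T+V$ and $\int n_\gamma\le K\le2(P+T)$.

Let $\Psi$ be a singlet. By Schur's lemma, applied to each Fock component, $A\mapsto\sum A_{ab}J_{ab}(k)\Psi$ is a multiple of an isometry on traceless matrices. Hence
\begin{equation}\label{schur}
\|(J_{11}(k)-J_{NN}(k))\Psi\|^2=2\|J_{12}(k)\Psi\|^2\,,
\end{equation}
and, with $e(\Psi)=P(\gamma_\Psi)+m^2T(\gamma_\Psi)+W(\Psi)$,
\begin{equation}\label{twocolor}
N^{-1}\langle\Psi|\bP+\bH|\Psi\rangle=e(\Psi)-N^{-2}W(\Psi)\,.
\end{equation}

We close with some properties of $\cE$. It is invariant under the translations $\tau_y=e^{-ipy}$. Dilations show that
\begin{equation}\label{product}
\mu(B)^2=\inf_{\cG_B}P\,(m^2T+V)\,.
\end{equation}
For $\gamma\in\cG_B$ let $X_k=(1-\gamma)U_k\gamma$. With $\mathcal Cf(p)=\overline{f(-p)}$, the charge conjugation $\gamma\mapsto1-\mathcal C\gamma\mathcal C$ replaces $n_\gamma(p)$ by $n_\gamma(-p)$ and $X_k$ by $\mathcal CX_k^*\mathcal C$. Hence $\mu(-B)=\mu(B)$. Since $M_N(0)=\mu(0)=0$, only $B\ne0$ has to be considered. Finally,
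\begin{equation}\label{comm}
\|X_k\|_2^2=\int_{|p|>k}n_\gamma-\tr QU_kQU_k^*=\tfrac12\|[U_k,Q]\|_2^2-\int_{|p|<k}n_\gamma\,.
\end{equation}
To see this, recall that the sum of the traces of the two diagonal blocks of a Hilbert--Schmidt operator, if it exists, is the same for two projections with Hilbert--Schmidt difference \cite[Lemma~1]{HLS}. Apply this to $\gamma$, $\Pi$ and the operator
\[
(1-\gamma)U_k\gamma U_k^*=\Pi^\perp U_kQU_k^*-Q\,\id_{\{p<-k\}}-QU_kQU_k^*\,.
\]
If $T(\gamma)<\infty$, integration of \eqref{comm} gives
\begin{equation}\label{rajeev}
\cE(\gamma)=\int\Big(|p|+\frac{m^2-1}{|p|}\Big)n_\gamma+\frac12\int_0^\infty\|[U_k,Q]\|_2^2\,\frac{dk}{k^2}\,.
\end{equation}
In position space the last term is $\frac\pi2\iint|x-y|\,|Q(x,y)|^2dx\,dy$, which is the form used in \cite{R,K}.

\section{Upper bound}\label{sec:ub}

Our trial states are powers of Slater determinants. We recall the standard facts about them \cite{Ru}, \cite[Ch.~10]{T}. For $\gamma\in\cG_B$ there is a unit vector $\Phi_\gamma\in\cF_1$, unique up to a phase, that is annihilated by $\psi(f)$ for $f\in\ker\gamma$ and by $\psi^*(f)$ for $f\in\ran\gamma$. Its density matrix is $\gamma$. Up to normalization, these are exactly the non-zero vectors
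\begin{equation}\label{thouless}
b^*(u_1)\cdots b^*(u_r)\,d^*(v_1)\cdots d^*(v_s)\exp\Big(\iint A(p,q)\,b^*(p)d^*(q)\,dp\,dq\Big)\Omega
\end{equation}
with $r-s=B$ and square integrable $u_i$, $v_i$, $A$.

The vector $\Phi_\gamma^{\otimes N}$ is characterized by the same conditions for all colors. These conditions are $SU(N)$ invariant, and $SU(N)$ has no non-trivial characters, so $\Phi_\gamma^{\otimes N}\in\cH_{N,B}$. Wick's theorem, applied after smearing in $k$, gives for almost every $k$
\begin{equation}\label{wick}
J_{ab}(k)\Phi_\gamma^{\otimes N}=\delta_{ab}\,c(k)\,\Phi_\gamma^{\otimes N}+\iint X_k(p,q)\,\psi_a^*(p)\psi_b(q)\,dp\,dq\;\Phi_\gamma^{\otimes N}
\end{equation}
with $c(k)\in\C$. The last term is orthogonal to $\Phi_\gamma^{\otimes N}$ and has norm $\|X_k\|_2$. Thus $W(\Phi_\gamma^{\otimes N})=V(\gamma)$, and \eqref{mass} and \eqref{twocolor} yield
\begin{equation}\label{upper}
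M_N(B)\le N\mu(B)\,.
\end{equation}

We also need two upper bounds on $\mu$. The first uses the valence function of \cite{K}.

\begin{lemma}\label{lem:mu}
One has $\mu(1)^2\le2m^2+\pi m/\sqrt3$ and $\mu(B_1+B_2)\le\mu(B_1)+\mu(B_2)$.
\end{lemma}

\begin{proof}
Since $\int_0^1(1-t)^{-2}\ln^2t\,dt=\pi^2/3$, every function $n\ge0$ satisfies
\begin{equation}\label{pi3}
\int_0^\infty\!\!\int_0^\infty n(p+k)\ln^2\Big(1+\frac kp\Big)\,dp\,\frac{dk}{k^2}=\frac{\pi^2}3\int_0^\infty\frac{n(p)}p\,dp\,.
\end{equation}
Take $\gamma=\Pi+|u\rangle\langle u|$, where $u$ is normalized and proportional to $p^\beta e^{-p/2}\id_{\{p>0\}}$, with $\beta=\sqrt3\,m/\pi$. Then $P=2\beta+1$, $T=1/(2\beta)$ and
\[
\|X_k\|_2^2\le\int_0^\infty|u(p+k)-e^{-k/2}u(p)|^2dp\le\beta^2\int_0^\infty u(p+k)^2\ln^2\Big(1+\frac kp\Big)dp\,.
\]
Hence $V\le m^2T$, and the first claim follows from \eqref{product}.

For the second claim, let
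\[
\|A\|_*^2=\|(|p|+|p|^{-1})^{1/2}A\|_2^2+\int_0^\infty\|[U_k,A]\|_2^2\,\frac{dk}{k^2}\,.
\]
By \eqref{rajeev}, $\cE(\gamma)$ is finite if and only if $\|Q\|_*$ is, and both $\cE$ and the baryon number are bounded quadratic forms of $Q$ in this norm. We have $\|AA'\|_*\le\|A\|_*\|A'\|+\|A\|\|A'\|_*$. We also have $\|\Pi A\|_*\le2\|A\|_*$, because
\begin{equation}\label{UPi}
[U_k,\Pi]=-U_k\id_{(0,k)}\,.
\end{equation}
Let $\Pi+Q_i\in\cG_{B_i}$, $i=1,2$, have finite energy. Put $Q_2^y=\tau_yQ_2\tau_y^*$ and $\gamma'=\Pi+Q_1+Q_2^y$. Then
\[
\Delta:=\gamma'^2-\gamma'=Q_1Q_2^y+Q_2^yQ_1\,.
\]
As $y\to\infty$, $\tau_y\to0$ weakly. By dominated convergence, $\|\Delta\|_*\to0$, and the cross terms between $Q_1$ and $Q_2^y$ in the two quadratic forms tend to zero. For large $y$, the operator $\gamma=\frac12+(\gamma'-\frac12)(1+4\Delta)^{-1/2}$ is a projection, and the binomial series gives $\|\gamma-\gamma'\|_*\le C\|\Delta\|_*$. Its energy therefore converges to the sum of the two energies. Its baryon number is an integer, so it equals $B_1+B_2$ for large $y$.
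\end{proof}

\section{Lower bound}\label{sec:lb}

Steps 1 and 2 decompose a singlet into vectors in which the baryon number is localized and two colors are almost uncorrelated. Steps 3--5 analyze sequences of such vectors. These five steps do not involve $m$.

\subsection{Step 1. Confinement}
We embed $\cF_N$ into the Fock space in which the momenta of quarks and antiquarks range over all of $\R$. There one can pass to position space, so a unit vector defines a probability distribution of positions. Let $\rho_a$ be the random measure with mass $1$ at each quark and mass $-1$ at each antiquark of color $a$. For a finite real measure $\rho$, put
\[
\tilde\rho(k)=\int e^{-ikx}d\rho(x)\,,\qquad\|\rho\|_\flat^2=\int_0^1|\tilde\rho(k)|^2\,k^{-3/2}\,dk\,.
\]
As an operator,
\[
\tilde\rho_a(k)=\int_\R\big(b_a^*(p-k)b_a(p)-d_a^*(p-k)d_a(p)\big)\,dp\,.
\]
The mean of $\rho_1$ in the state $\Psi$ is $\rho_{\gamma_\Psi}$, where $\int\chi\,d\rho_\gamma=\tr\chi(x)(\gamma_+-\gamma_-)$.

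\begin{lemma}\label{lem:conf}
Every normalized singlet $\Psi$ satisfies
\[
\big\langle\Psi\big|\,\|\rho_1-\rho_N\|_\flat^2\,\big|\Psi\big\rangle\le C\big(K(\gamma_\Psi)+W(\Psi)\big)\,.
\]
\end{lemma}

\begin{proof}
On $\cF_N$, \eqref{def:J} gives
\[
\tilde\rho_a(k)-J_{aa}(k)=\int_0^k\big(b_a^*(p-k)b_a(p)-d_a^*(p-k)d_a(p)-d_a(k-p)b_a(p)\big)\,dp\,.
\]
Each of the three terms has the form $G(k)=\int_0^k\mathsf c(k-p)\,\mathsf a(p)\,dp$, where $\mathsf a$ is $b_a$ or $d_a$, and $\mathsf c$ is a fermionic creation or annihilation field. Let $\mathsf c_\kappa(x)=\int_0^\kappa e^{ipx}\mathsf c(p)\,dp$, and define $\mathsf a_\kappa(x)$ in the same way. Then $\|\mathsf c_\kappa(x)\|^2=\kappa$. For $k<\kappa$, only momenta in $(0,\kappa)$ occur in $G(k)$. Plancherel's theorem therefore gives
\[
\int_0^\kappa\|G(k)\Psi\|^2dk\le\frac1{2\pi}\int_\R\|\mathsf c_\kappa(x)\mathsf a_\kappa(x)\Psi\|^2dx\le\kappa\int_0^\kappa\|\mathsf a(p)\Psi\|^2dp\,.
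\]
Integrating against $\frac32\kappa^{-5/2}d\kappa$, we get $\int_0^\infty\|G(k)\Psi\|^2k^{-3/2}dk\le3K(\gamma_\Psi)$. The lemma follows from \eqref{schur}, since $k^{-3/2}\le k^{-2}$ on $(0,1)$.
\end{proof}

\subsection{Step 2. Conditioning on colors}
We measure the localization of the baryon number by
\[
\Theta_B(\gamma)=\inf_\sigma\big(|\sigma|+\|\rho_\gamma-\sigma\|_\flat\big)\,.
\]
Here $\sigma$ runs over the finite integer combinations of Dirac measures with total mass $B$, and $|\sigma|$ is the total variation. We measure correlations by
\[
\eps(\Psi)=\sup_{\|f\|=\|g\|=1}\big|\langle\cN_1(f)\cN_2(g)\rangle_\Psi-\langle\cN_1(f)\rangle_\Psi\langle\cN_2(g)\rangle_\Psi\big|\,,
\]
where $\cN_a(f)=\psi_a^*(f)\psi_a(f)$. This operator is a projection when $\|f\|=1$. Below, $SU(r)$ acts on the first $r$ colors.

\begin{lemma}\label{lem:cond}
Let $N\ge3$, and let $\Psi\in\cH_{N,B}$ be a unit vector with $K(\gamma_\Psi)+W(\Psi)<\infty$. There is a random $SU(2)$ invariant unit vector $\Psi_\omega\in\cF_N$, taking countably many values, whose density matrix $\gamma_\omega$ satisfies
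\begin{equation}\label{cond1}
\E\,\gamma_\omega=\gamma_\Psi\,,\qquad\E\,W(\Psi_\omega)=W(\Psi)\,,
\end{equation}
\begin{equation}\label{cond2}
\E\,\eps(\Psi_\omega)^2\le\frac{4K(\gamma_\Psi)}{N-2}\,,\qquad\E\,\Theta_B(\gamma_\omega)\le C\big(1+K(\gamma_\Psi)+W(\Psi)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lfloor\rho_N\rfloor$ be obtained from $\rho_N$ by rounding all positions down to integers. Let $E_\sigma$ be the compression to $\cF_N$ of the indicator function of $\{\lfloor\rho_N\rfloor=\sigma\}$. These non-negative operators sum to one and act only on the color $N$. Our first random vector is $E_\sigma^{1/2}\Psi$, normalized and chosen with probability $\langle\Psi|E_\sigma\Psi\rangle$. It is $SU(N-1)$ invariant, and only measures $\sigma$ of total mass $B$ occur. We call this stage $N-1$.

Suppose that stage $r\ge2$ consists of $SU(r)$ invariant vectors. For each of them, say $\Phi$, the invariance lets us choose $f$ and $g$ such that the covariance of $\cN_1(f)$ and $\cN_r(g)$ is at least $\eps(\Phi)/2$ in absolute value. We pass to stage $r-1$ by measuring $\cN_r(g)$. That is, we replace $\Phi$ by $\cN_r(g)\Phi$ or $(1-\cN_r(g))\Phi$, normalized, with probabilities $\lambda=\langle\cN_r(g)\rangle_\Phi$ and $1-\lambda$. The new density matrices satisfy $\lambda\gamma'+(1-\lambda)\gamma''=\gamma_\Phi$, and the covariance equals $\lambda\langle f|(\gamma'-\gamma_\Phi)f\rangle$. Consequently,
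\[
\lambda\|\gamma'-\Pi\|_2^2+(1-\lambda)\|\gamma''-\Pi\|_2^2-\|\gamma_\Phi-\Pi\|_2^2\ge\lambda\|\gamma'-\gamma_\Phi\|_2^2\ge\tfrac14\eps(\Phi)^2\,.
\]
At every stage $\E\gamma_\omega=\gamma_\Psi$, so $\E\|\gamma_\omega-\Pi\|_2^2\le K(\gamma_\Psi)$ by \eqref{Qsquare}. Hence one of the $N-2$ stages $r\geq2$ satisfies the first bound in \eqref{cond2}. We take $\Psi_\omega$ from that stage. The colors $1$ and $2$ have not been measured, which gives \eqref{cond1}.

Let $\sigma_\omega$ be the outcome of the first measurement. By convexity, and since the later measurements act neither on the color $1$ nor on the color $N$,
\[
\E\,\|\rho_{\gamma_\omega}-\sigma_\omega\|_\flat\le\E\,\big\langle\|\rho_1-\sigma_\omega\|_\flat\big\rangle_{\Psi_\omega}=\big\langle\|\rho_1-\lfloor\rho_N\rfloor\|_\flat\big\rangle_\Psi\,.
\]
Both $|\lfloor\rho_N\rfloor|$ and $\|\rho_N-\lfloor\rho_N\rfloor\|_\flat$ are bounded by the number of particles of color $N$, whose mean is at most $K(\gamma_\Psi)$. Lemma~\ref{lem:conf} now gives the second bound in \eqref{cond2}.
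\end{proof}

For $\gamma\in\cG_B$, the product state $\Phi_\gamma^{\otimes3}$ has $\eps=0$, and measuring its third color does not change $\gamma$. Thus
\begin{equation}\label{thetaslater}
\Theta_B(\gamma)\le C\big(1+K(\gamma)+V(\gamma)\big)\qquad\text{for }\gamma\in\cG_B\,.
\end{equation}

\subsection{Step 3. Splitting into clusters}

\begin{proposition}\label{prop}
Let $B\ne0$, and let $\Psi_\ell\in\cF_{N_\ell}$ be $SU(2)$ invariant unit vectors with density matrices $\gamma_\ell$. Assume that $K(\gamma_\ell)+W(\Psi_\ell)+\Theta_B(\gamma_\ell)$ is bounded and that $\eps(\Psi_\ell)\to0$. Then, along a subsequence, there are finitely many sequences $y_\ell^j\in\R$ and projections $\gamma^j\in\cG_{B_j}$ with the following properties. One has $\sum_jB_j=B$ and $|y_\ell^j-y_\ell^{j'}|\to\infty$ for $j\ne j'$. With $\tau_\ell^j=\tau_{y_\ell^j}$, the operators $\gamma_\ell^j=(\tau_\ell^j)^*\gamma_\ell\,\tau_\ell^j$ converge strongly to $\gamma^j$. Finally,
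\begin{equation}\label{lsc1}
\liminf_{\ell\to\infty}\int h\,n_{\gamma_\ell}\ge\sum_j\int h\,n_{\gamma^j}\qquad\text{for every measurable }h\ge0\,,
\end{equation}
\begin{equation}\label{lsc2}
\liminf_{\ell\to\infty}W(\Psi_\ell)\ge\sum_jV(\gamma^j)\,.
\end{equation}
\end{proposition}

By \eqref{thetaslater}, this applies in particular to $\Psi_\ell=\Phi_{\gamma_\ell}^{\otimes3}$ whenever $\gamma_\ell\in\cG_B$ and $K(\gamma_\ell)+V(\gamma_\ell)$ is bounded.

To begin the proof, choose $\sigma_\ell$ with $|\sigma_\ell|+\|\rho_{\gamma_\ell}-\sigma_\ell\|_\flat\le C$. Along a subsequence, $\sigma_\ell$ is a sum of a fixed number of unit point masses with fixed signs, and the distance between any two of them either stays bounded or tends to infinity. This groups them into clusters. Let $y_\ell^j$ be a point of the $j$-th cluster, and let $B_j$ be the total mass of that cluster. Then $\sum_jB_j=B$. Along a further subsequence, $\gamma_\ell^j$ converges weakly to some $0\le\gamma^j\le1$.

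If $\{u_\nu\}$ is a finite orthonormal family, the vectors $\tau_\ell^ju_\nu$ are asymptotically orthonormal, so
\begin{equation}\label{bessel}
\sum_{j,\nu}|\tau_\ell^ju_\nu\rangle\langle\tau_\ell^ju_\nu|\le1+o(1)\,.
\end{equation}
For bounded $h$, take the trace against $h^{1/2}(\gamma_{\ell,+}+\gamma_{\ell,-})h^{1/2}$, let $\ell\to\infty$, and enlarge the family to a basis. This proves \eqref{lsc1}, and general $h$ follow by monotone convergence. In particular $K(\gamma^j)<\infty$. The other assertions are proved in the next two steps.

\subsection{Step 4. The interaction energy}
Call a kernel \emph{simple} if it is a finite sum of products $u(p)\overline{v(q)}$ of bounded, compactly supported functions. Put
\[
A(X)=\iint X(p,q)\,\psi_1^*(p)\psi_2(q)\,dp\,dq\,.
\]
The colors $1$ and $2$ have the same density matrix. By polarization, all finite rank operators $X$, $Y$ therefore satisfy
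\begin{equation}\label{factor}
\big|\langle A(X)\Psi_\ell|A(Y)\Psi_\ell\rangle-\tr X^*(1-\gamma_\ell)Y\gamma_\ell\big|\le C\,\eps(\Psi_\ell)\,\|X\|_1\|Y\|_1\,,
\end{equation}
where $\|\cdot\|_1$ is the trace norm. The same holds for $\Psi_\ell^j=e^{iy_\ell^j\bP}\Psi_\ell$, whose density matrix is $\gamma_\ell^j$. Hence, for simple $X$ and $Y$,
\begin{equation}\label{limitXY}
\lim_{\ell\to\infty}\langle A(X)\Psi_\ell^j|A(Y)\Psi_\ell^j\rangle=\tr X^*(1-\gamma^j)Y\gamma^j\,.
\end{equation}

We extend \eqref{limitXY} to $Y=\int f(k)U_k\,dk$ with $f\in C_c(0,\infty)$, for which $A(Y)=\int f(k)J_{12}(k)\,dk$. Let $\Lambda=1+|p|$. For kernels that vanish on $\{p>0>q\}$, put
\[
\|Y\|_\Lambda=\|\Lambda^{-1/2}Y\Lambda^{-1/2}\|_2+\|\Pi Y\Pi^\perp\|_2\,.
\]
Let $\|\Phi\|_+^2$ be $\|\Phi\|^2$ plus the expectation in $\Phi$ of the sum of $1+p$ over the particles of colors $1$ and $2$. For such $Y$, the operator $A(Y)$ consists of terms $b_1^*b_2$, $d_2^*d_1$ and $d_1b_2$. The Cauchy--Schwarz inequality gives
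\[
|\langle\Phi|A(Y)\Phi'\rangle|\le C\|Y\|_\Lambda\|\Phi\|_+\|\Phi'\|_+\,.
\]
The norms $\|\Psi_\ell^j\|_+$ are bounded. By the anticommutation relations, $\|A(X)\Phi\|_+\le C_X\|\Phi\|_+$ for simple $X$. So the expression under the limit in \eqref{limitXY} is bounded by $C_X\|Y\|_\Lambda$, uniformly in $\ell$. The right side obeys the same bound, because $\Lambda^{1/2}(\gamma^j-\Pi)$ is Hilbert--Schmidt by \eqref{Qsquare}. The kernel $f(q-p)$ has finite norm $\|\cdot\|_\Lambda$ and is a limit of simple kernels in this norm. This proves the extension.

Now let $X^j(k)$ be finite sums of simple kernels with coefficients in $C_c(0,\infty)$, and put
\[
\Xi_\ell^j(k)=e^{-iky_\ell^j}A\big(\tau_\ell^jX^j(k)(\tau_\ell^j)^*\big)\Psi_\ell\,.
\]
Since $e^{-iy\bP}J_{12}(k)e^{iy\bP}=e^{iky}J_{12}(k)$, we obtain
\begin{align}\nonumber
&\lim_{\ell\to\infty}\int_0^\infty\Big(2\re\langle\Xi_\ell^j(k)|J_{12}(k)\Psi_\ell\rangle-\|\Xi_\ell^j(k)\|^2\Big)\frac{dk}{k^2}\\
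&\qquad=\int_0^\infty\Big(2\re\tr Z(k)^*(1-\gamma^j)^{1/2}U_k(\gamma^j)^{1/2}-\|Z(k)\|_2^2\Big)\frac{dk}{k^2}\,,\label{dual}
\end{align}
where $Z(k)=(1-\gamma^j)^{1/2}X^j(k)(\gamma^j)^{1/2}$. These $Z$ are dense in the space of $L^2(k^{-2}dk)$ functions with values in the Hilbert--Schmidt operators from $\overline{\ran}\,\gamma^j$ to $\overline{\ran}\,(1-\gamma^j)$. By the Riesz representation theorem, the supremum of \eqref{dual} over $X^j$ equals $V(\gamma^j)$, whether or not this is finite. The integral on the left is at most $W(\Psi_\ell)$. Hence $V(\gamma^j)<\infty$.

As $k\to0$, the lower limit of $\|(1-\gamma^j)^{1/2}U_k(\gamma^j)^{1/2}\|_2^2$ is at least $\tr\gamma^j(1-\gamma^j)$. Since $k^{-2}$ is not integrable at zero, $\gamma^j$ must be a projection. It follows that $\gamma_\ell^j\to\gamma^j$ strongly. Indeed, $\|\gamma_\ell^ju\|^2\le\langle u|\gamma_\ell^ju\rangle\to0$ for $u\in\ker\gamma^j$, and the same argument applies to $1-\gamma_\ell^j$ on $\ran\gamma^j$.

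Strong convergence implies $\langle\tau_\ell^{j'}u|\gamma_\ell\,\tau_\ell^jv\rangle\to0$ for $j\ne j'$ and all $u,v$. By \eqref{factor}, $\langle\Xi_\ell^j(k)|\Xi_\ell^{j'}(k)\rangle\to0$ uniformly in $k$. We now use
\[
\|J_{12}(k)\Psi_\ell\|^2\ge2\re\langle\Xi|J_{12}(k)\Psi_\ell\rangle-\|\Xi\|^2\qquad\text{with }\ \Xi=\sum_j\Xi_\ell^j(k)\,.
\]
Applying \eqref{dual} and optimizing over each $X^j$ gives \eqref{lsc2}.

\subsection{Step 5. Baryon numbers of the clusters}
Let $\chi$ be a real Schwartz function with $\chi(0)=1$ and Fourier transform supported in $[-1,1]$. For $R\ge1$ and any finite real measure $\rho$,
\[
\Big|\int\chi\Big(\frac{x-y}R\Big)d\rho(x)\Big|\le CR\int_0^{1/R}|\tilde\rho(k)|\,dk\le CR^{-1/4}\|\rho\|_\flat\,.
\]
Take $\rho=\rho_{\gamma_\ell}-\sigma_\ell$ and $y=y_\ell^j$. As $\ell\to\infty$, the integral against $\sigma_\ell$ is $B_j+O(R^{-1})+o(1)$. Thus
\begin{equation}\label{charge}
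\limsup_{\ell\to\infty}\big|\tr\chi(x/R)(\gamma^j_{\ell,+}-\gamma^j_{\ell,-})-B_j\big|\le CR^{-1/4}\,.
\end{equation}
The operator $\Lambda^{-1/2}\chi(x/R)\Lambda^{-1/2}$ is compact, and $\Lambda^{1/2}\gamma^j_{\ell,\pm}\Lambda^{1/2}$ is bounded in trace norm. Hence the trace in \eqref{charge} converges to $\tr\chi(x/R)(\gamma^j_+-\gamma^j_-)$. Letting $R\to\infty$, we find $\tr(\gamma^j_+-\gamma^j_-)=B_j$. So $\gamma^j\in\cG_{B_j}$, and Proposition~\ref{prop} is proved.

\subsection{Step 6. Conclusion}
Let $\Psi_N\in\cH_{N,B}$ be unit vectors with $\langle\Psi_N|\bP+\bH|\Psi_N\rangle\le2M_N(B)+o(N)$. By \eqref{twocolor} and \eqref{upper},
\begin{equation}\label{eN}
e(\Psi_N)=\frac{2M_N(B)}N+o(1)\le2\mu(B)+o(1)\,.
\end{equation}
Let $\Psi_{N,\omega}$ be given by Lemma~\ref{lem:cond}, so that $\E\,e(\Psi_{N,\omega})=e(\Psi_N)$.

We claim that, for every $\eta>0$, the probability of the event $e(\Psi_{N,\omega})<2\mu(B)-\eta$ tends to zero. Suppose instead that it stays above a positive constant along a subsequence. By \eqref{cond2} and Markov's inequality, we can then choose $\omega_N$ in this event such that $\Psi_{N,\omega_N}$ satisfies the assumptions of Proposition~\ref{prop}. Along a further subsequence, \eqref{lsc1}, \eqref{lsc2} and Lemma~\ref{lem:mu} give
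\[
\liminf e(\Psi_{N,\omega_N})\ge\sum_j\cE(\gamma^j)\ge2\sum_j\mu(B_j)\ge2\mu(B)\,,
\]
a contradiction.

Since $e\ge0$, the claim implies $\liminf e(\Psi_N)\ge2\mu(B)$. Together with \eqref{eN}, this proves Theorem~\ref{thm:main}. The claim and \eqref{eN} also show that
\begin{equation}\label{L1}
\E\,\big|e(\Psi_{N,\omega})-2\mu(B)\big|\to0\,.
\end{equation}

\section{The soliton of baryon number one}\label{sec:soliton}

To prove Theorem~\ref{thm:soliton}, we must exclude splittings such as $1=3-2$. This requires a lower bound on $\mu(B)$ that is comparable to $|B|\mu(1)$ for all $m$.

\subsection{Step 1. A bound at small momenta}

\begin{lemma}\label{lem:soft}
If $\gamma\in\cG_B$ has finite energy, then for all $\kappa>0$
\begin{equation}\label{soft}
\int_0^\kappa n_\gamma(\pm p)\,dp\le\frac{2\kappa}{\sqrt3}\sqrt{T(\gamma)V(\gamma)}\,.
\end{equation}
Moreover, $\mu(B)\ge c_m|B|$, where $c_m^2=\max\{m^2,\sqrt3\,m/2\}$.
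\end{lemma}

\begin{proof}
By charge conjugation it suffices to treat the upper sign, and $B>0$ in the second claim. Write $n=n_\gamma$. The operator $\Pi^\perp\gamma=\Pi^\perp Q$ is Hilbert--Schmidt, so there are vectors $r_p$ with
\begin{equation}\label{rows}
(\gamma f)(p)=\langle r_p|f\rangle\,,\qquad\|r_p\|^2=n(p)\qquad\text{for almost every }p>0\,.
\end{equation}
Then $(X_kf)(p)=\langle r_{p+k}-\gamma U_k^*r_p|f\rangle$. This yields a one-sided analogue of the Hoffmann-Ostenhof inequality \cite{HO},
\[
\|X_k\|_2^2\ge\int_0^\infty\Big(\sqrt{n(p+k)}-\sqrt{n(p)}\Big)_+^2\,dp\,.
\]
Since $T<\infty$, the average $\kappa^{-1}\int_0^\kappa n$ tends to zero with $\kappa$. Integrating its derivative and using the Cauchy--Schwarz inequality, we get
\begin{align*}
\frac1\kappa\int_0^\kappa n&=\int_0^\kappa\!\!\int_0^p\frac{n(p)-n(q)}{p^2}\,dq\,dp\le2\int_0^\infty\!\!\int_0^p\frac{\sqrt{n(p)}\,\big(\sqrt{n(p)}-\sqrt{n(q)}\big)_+}{p^2}\,dq\,dp\\
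&\le2\sqrt V\Big(\int_0^\infty\!\!\int_0^p\frac{(p-q)^2\,n(p)}{p^4}\,dq\,dp\Big)^{1/2}\le\frac2{\sqrt3}\sqrt{TV}\,.
\end{align*}
This is \eqref{soft}. The last expression is at most $a=(m^2T+V)/(\sqrt3\,m)$. Since $\int_0^\infty n\ge B$,
\[
P\ge\int_0^\infty\!\!\int_\kappa^\infty n(p)\,dp\,d\kappa\ge\int_0^\infty(B-a\kappa)_+\,d\kappa=\frac{B^2}{2a}\,.
\]
Also $PT\ge(\int n)^2\ge B^2$. The second claim now follows from \eqref{product}.
\end{proof}

\subsection{Step 2. Compactness}
Consider a sequence as in Proposition~\ref{prop} with $B=1$ and $e(\Psi_\ell)\to2\mu(1)$. By Lemma~\ref{lem:mu}, $\mu(1)^2\le(2+2\pi/3)c_m^2<9c_m^2$. Therefore
\[
2c_m\sum_j|B_j|\le\sum_j\cE(\gamma^j)\le2\mu(1)<6c_m\,.
\]
As $\sum_j|B_j|$ is odd, it equals one. So one cluster, say $\gamma^1$, lies in $\cG_1$, and it is a minimizer.

Let $h=|p|+m^2/|p|$. Since $e(\Psi_\ell)\to\cE(\gamma^1)$, \eqref{lsc1} and \eqref{lsc2} force $\int h\,n_{\gamma_\ell}\to\int h\,n_{\gamma^1}$. The non-negative operators $h^{1/2}(\gamma^1_{\ell,+}+\gamma^1_{\ell,-})h^{1/2}$ thus converge weakly, and their traces converge to the trace of the limit. This implies convergence in trace norm \cite[Thm.~2.21]{S2}. Hence, along the subsequence,
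\begin{equation}\label{nconv}
n_{\gamma_\ell}\to n_{\gamma^1}\quad\text{in }L^1(h\,dp)\,,\qquad\gamma^1\in\cM\,.
\end{equation}
Applied to minimizing sequences in $\cG_1$, this shows that $\mathcal K=\{n_\gamma:\gamma\in\cM\}$ is non-empty and compact in $L^1(h\,dp)$.

Now let $\Psi_N$ be as in Theorem~\ref{thm:soliton}, and let $D_{N,\omega}$ be the distance from the density $n_{\gamma_\omega}$ of $\Psi_{N,\omega}$ to $\mathcal K$. Then $D_{N,\omega}\to0$ in probability. Otherwise \eqref{cond2} and \eqref{L1} would let us select a sequence that contradicts \eqref{nconv}. Since $D_{N,\omega}\le e(\Psi_{N,\omega})+2\mu(1)$, \eqref{L1} also gives uniform integrability, so $\E D_{N,\omega}\to0$. By \eqref{cond1}, this mean bounds the distance from $n_{\Psi_N}$ to the convex hull of $\mathcal K$.

\subsection{Step 3. Antiquarks}
It remains to show that $\alpha>0$. Otherwise, by compactness, some minimizer has $\gamma_-=0$. Then $\gamma=\Pi+|u\rangle\langle u|$ with a normalized $u\in L^2(\R_+)$. By \eqref{comm}, replacing $u(p)$ by $|u(p)|$ does not increase the energy, so we may assume that $u\ge0$. The position space form of \eqref{rajeev} shows that $\langle u|\,|x|\,|u\rangle<\infty$.

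Let $0\le\phi\in C_c^\infty(-\infty,0)$ be normalized. Let $v$ be a normalized real multiple of $v_0-\langle u|v_0\rangle u$, where $v_0\in C_c^\infty(0,\infty)$ is real. Put
\[
\gamma_t=\gamma-|\phi\rangle\langle\phi|+|\phi_t\rangle\langle\phi_t|\in\cG_1\,,\qquad\phi_t=\phi\cos t+v\sin t\,.
\]
All rank one operators built from $u$, $v$ and $\phi$ have finite norm $\|\cdot\|_*$, so $\cE(\gamma_t)$ is smooth in $t$. At $t=0$ we have $\dot Q=|v\rangle\langle\phi|+|\phi\rangle\langle v|$ and $Q\dot Q=0$. Since $U_k^*u\perp\phi$, \eqref{comm} gives
\[
0=\frac d{dt}\cE(\gamma_t)\Big|_{t=0}=-2\int_0^\infty g(k)\,\langle v|U_ku\rangle\,dk\,,\qquad g(k)=k^{-2}\langle\phi|U_ku\rangle\,.
\]
The function $g\ge0$ vanishes near zero and lies in $L^1\cap L^2$. Thus $F(p)=\int_0^\infty g(k)u(p+k)\,dk$ is continuous and square integrable on $[0,\infty)$. It is orthogonal to all the vectors $v$, so it is a multiple of $u$.

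If the support of $\phi$ is close to zero, then $\int u(k+q)u(k)\,dk>0$ for all $q$ in this support, and therefore $F(0)>0$. It follows that $u$ has a positive limit at $p=0$. This contradicts $T(\gamma)<\infty$ and proves Theorem~\ref{thm:soliton}.

\section{The chiral limit}\label{sec:chiral}

As $m\to0$, the condition $V=0$ becomes a constraint, and its solutions are the chiral rotations of the sea used in \cite{SLN}. For $B\neq0$ their densities do not vanish at $p=0$, so $T$ is infinite. We compute the energy needed to bring the density down to zero, which happens over a range of length $1/m$ in $\ln|p|$.

\subsection{Step 1. Zeros of $V$}
Let $w(x)$ be a function with $|w|=1$ and $w-1\in H^1(\R)$, and let $g$ be the unitary Fourier transform of $w-1$. The projection $\gamma=w\Pi\bar w$ satisfies $V(\gamma)=0$, because $w$ commutes with $U_k$. The off-diagonal blocks of $w$ have the kernel $(2\pi)^{-1/2}g(p-q)$, which gives
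\begin{equation}\label{nw}
n_\gamma(\pm p)=\frac1{2\pi}\int_p^\infty|g(\pm r)|^2\,dr\qquad\text{for }p>0\,.
\end{equation}
The same kernel shows that the vectors $r_p$ of \eqref{rows} converge in $L^2$ as $p\to0$. By \eqref{nw},
\[
P(\gamma)=\frac{\|w'\|^2}{4\pi}\,,\qquad\nu(\gamma):=n_\gamma(0+)+n_\gamma(0-)=\frac{\|w-1\|^2}{2\pi}\,,
\]
and the baryon number $B$ is the winding number $(2\pi i)^{-1}\int\bar ww'$. Writing $w=e^{i\theta}$, we obtain the Bogomolny bound \cite{Bo} of the sine-Gordon model,
\begin{equation}\label{bogo}
\sqrt{P(\gamma)\nu(\gamma)}\ge\frac1{\sqrt8\,\pi}\int2\,|\theta'\sin(\theta/2)|\,dx\ge\frac{\sqrt8}\pi\,|B|\,.
\end{equation}
For $B=1$, equality holds if and only if $\theta'$ is a positive multiple of $|\sin(\theta/2)|$. Up to translations and dilations, this means that $w$ is the kink $w_0=\exp(4i\arctan e^x)$. The projection $\gamma_0=w_0\Pi\bar w_0$ has $P=2/\pi$ and $\nu=4/\pi$.

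Conversely, suppose that $\gamma\in\cG_B$ satisfies $V(\gamma)=0$, $P(\gamma)<\infty$ and $\int_{|p|<\kappa}n_\gamma\le C\kappa$ for all $\kappa$. We show that it has the above form. Its range is invariant under $U_k$ for $k>0$. By the Beurling--Lax--Helson theorem \cite{H}, a closed subspace with this property is either invariant under all $U_k$, $k\in\R$, or equal to $w\ran\Pi$ for a measurable $w$ with $|w|=1$. The first case is impossible, since $[U_k,\Pi]$ is not compact. So $\gamma=w\Pi\bar w$, and $[w,\Pi]=Qw$ is Hilbert--Schmidt. Away from zero the Fourier transform of $w$ is therefore a function $g$, and \eqref{nw} holds. The assumptions on $n_\gamma$ give $\int(1+r^2)|g(r)|^2dr<\infty$. Hence $w$ is the sum of an $H^1$ function and a polynomial. As $|w|=1$, the polynomial is a unimodular constant, which we may take to be one.

\subsection{Step 2. Upper bound}
We impose on the kink the behavior $p^\beta$ at small momenta that is familiar from \cite{tH}. Let
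\[
\beta=\sqrt3\,m/\pi\,,\qquad\delta=m^2\,,\qquad z(p)=\min\{1,(p/\delta)^\beta\}\,,
\]
with $m$ small. Let $\Gamma$ be the operator on $\cF_1$ that multiplies by $z(p)$ for each quark and each antiquark, and let $\Phi_0=\Phi_{\gamma_0}$. By \eqref{thouless}, $\Gamma\Phi_0$ is a multiple of $\Phi_\gamma$ for some $\gamma\in\cG_1$. Since $n_{\gamma_0}$ is bounded, $\|\Gamma\Phi_0\|^2\ge1-C\delta$, and thus $n_\gamma(p)\le(1+C\delta)z(|p|)^2n_{\gamma_0}(p)$. As $m\to0$,
\begin{equation}\label{PT}
P(\gamma)\le\frac2\pi+o(1)\,,\qquad T(\gamma)\le\frac{2+o(1)}{\pi\beta}\,.
\end{equation}

Let $J=J_{11}$. By \eqref{wick}, $J(k)\Phi_0=c(k)\Phi_0$, while the operator $X_k$ of $\gamma$ satisfies $\|X_k\|_2\le\|(J(k)-c(k))\Phi_\gamma\|$. With $s_k(p)=1-z(p)/z(p+k)$,
\begin{align*}
(J(k)-c(k))\Gamma\Phi_0=[J(k),\Gamma]\Phi_0&=\int_0^\delta s_k(p)\big(b^*(p)b(p+k)-d^*(p)d(p+k)\big)dp\;\Gamma\Phi_0\\
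&\quad+\Gamma\int_0^k\big(z(p)z(k-p)-1\big)\,d(k-p)b(p)\,dp\;\Phi_0\,.
\end{align*}
The kernel of $\gamma_0-\Pi=[w_0,\Pi]\bar w_0$ is bounded, because $w_0-1$ is a Schwartz function. By Wick's theorem, all two-particle momentum densities of $\Phi_0$ are bounded, and hence so are those of $\Gamma\Phi_0$. The second term on the right therefore has norm at most $C\min\{k,\delta\}$. Normal ordering shows that the squared norm of the first term is at most
\[
\|\Gamma\Phi_0\|^2\int_0^\delta s_k(p)^2\big(n_\gamma(p+k)+n_\gamma(-p-k)\big)\,dp+C\Big(\int_0^\delta s_k(p)\,dp\Big)^2.
\]
We have $0\le s_k(p)\le\min\{1,\beta\ln(1+k/p)\}$. Both $\min\{k,\delta\}$ and $\int s_k$ are at most $\int_0^\delta\min\{1,k/p\}\,dp$, and by scaling the norm of this function in $L^2(k^{-2}dk)$ is $C\sqrt\delta$. Together with \eqref{pi3}, this gives
\[
\sqrt{V(\gamma)}\le m\sqrt{T(\gamma)}+Cm\,.
\]
From \eqref{product} and \eqref{PT} we obtain $\mu(1)^2\le(8+o(1))\,m/(\sqrt3\,\pi)$. Since $\mu(B)\le|B|\mu(1)$, this is the upper bound in \eqref{eq:chiral}.

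\subsection{Step 3. Lower bound}
Let $m=m_\ell\to0$. By \eqref{product} we can choose $\gamma_\ell\in\cG_B$ with
\[
P(\gamma_\ell)=1\,,\qquad m^2T(\gamma_\ell)+V(\gamma_\ell)\le\mu(B)^2+o(m)\le Cm\,.
\]
Then \eqref{soft} gives
\begin{equation}\label{soft2}
\int_{|p|<\kappa}n_{\gamma_\ell}\le C\kappa\qquad\text{for all }\kappa>0\,,
\end{equation}
so $K(\gamma_\ell)$ is bounded. We pass to a subsequence as in Proposition~\ref{prop}. The clusters satisfy $V(\gamma^j)=0$, $\sum_jP(\gamma^j)\le1$ and \eqref{soft2}, so they have the form described in Step~1. We shall prove that
\begin{equation}\label{cost}
\liminf_{\ell\to\infty}\frac{m^2T(\gamma_\ell)+V(\gamma_\ell)}m\ge\frac\pi{\sqrt3}\sum_j\nu(\gamma^j)\,.
\end{equation}
This implies \eqref{eq:chiral}, because by \eqref{bogo}
\begin{equation}\label{chain}
\sum_j\nu(\gamma^j)\ge\sum_jP(\gamma^j)\sum_j\nu(\gamma^j)\ge\Big(\sum_j\sqrt{P(\gamma^j)\nu(\gamma^j)}\Big)^2\ge\frac8{\pi^2}\Big(\sum_j|B_j|\Big)^2.
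\end{equation}

Fix $j$, a number $\kappa_0>0$, and a normalized $\phi\in C_c^\infty(\{|p|>\kappa_0\})$. For the moment, $X_k$, $Q$, $n$ and $r_p$ refer to $\gamma_\ell^j$. Put $u=\gamma_\ell^j\phi$ and
\[
T_\phi=\int_0^{\kappa_0}|u(p)|^2\,\frac{dp}p\,,\qquad V_\phi=\int_0^\infty\|\id_{(0,\kappa_0)}X_k\phi\|^2\,\frac{dk}{k^2}\,.
\]
Inserting $\gamma_\ell^j+(1-\gamma_\ell^j)$ between $U_s$ and $U_{k-s}$ gives $\|X_k\|_2\le\|X_s\|_2+\|X_{k-s}\|_2$. Squaring and averaging over $0<s<k$, we find $\|X_k\|_2^2\le4kV(\gamma_\ell)$. By \eqref{UPi}, \eqref{comm} and \eqref{soft2},
\[
\|(U_k-1)u\|\le\|(U_k-1)\phi\|+\|[U_k,Q]\|_2\le C\sqrt k\qquad\text{for }k<\kappa_0\,.
\]
Since $X_k\phi=(1-\gamma_\ell^j)(U_k-1)u$, \eqref{rows} now shows that
\begin{equation}\label{increment}
|u(p+k)-u(p)|\le|(X_k\phi)(p)|+C\sqrt{k\,n(p)}
\end{equation}
for almost all $p>0$ and $0<k<\kappa_0$.

Change variables to $p=ts$, $k=(1-t)s$, and put $\xi_t(s)=(X_{(1-t)s}\phi)(ts)$. With norms taken in $L^2((0,\kappa_0),ds/s)$,
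\begin{equation}\label{Vphi}
V_\phi\ge\int_0^1\frac{\|\xi_t\|^2}{(1-t)^2}\,dt\,.
\end{equation}
For $\kappa<\kappa_0$ and almost every $t$, \eqref{increment} gives
\[
\int_{t\kappa}^\kappa|u(s)|^2\,\frac{ds}s=\int_0^\kappa\big(|u(s)|^2-|u(ts)|^2\big)\frac{ds}s\le2\sqrt{T_\phi}\,\|\xi_t\|+C\int_0^\kappa\frac{n(s)+n(ts)}{\sqrt s}\,ds\,,
\]
where we used $|u|^2\le n$ on $\R_+$. The last term is at most $C\sqrt\kappa$ by \eqref{soft2}. Let $\ell\to\infty$, so that $u\to\gamma^j\phi$ in $L^2$, and then let $\kappa\to0$. With $a_\phi=(\gamma^j\phi)(0+)$, the result is
\[
\liminf_{\ell\to\infty}2\sqrt{T_\phi}\,\|\xi_t\|\ge|a_\phi|^2\ln(1/t)\,.
\]
By \eqref{Vphi} and Fatou's lemma, $\liminf4T_\phi V_\phi\ge\frac{\pi^2}3|a_\phi|^4$. Consequently,
\begin{equation}\label{onecost}
\liminf_{\ell\to\infty}\frac{m^2T_\phi+V_\phi}m\ge\frac\pi{\sqrt3}\,|a_\phi|^2\,.
\end{equation}
By Step~1, $|a_\phi|^2$ can be made arbitrarily close to $n_{\gamma^j}(0+)$ by the choice of $\kappa_0$ and $\phi$.

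We choose such a $\phi_j$ for every $j$, with a common $\kappa_0$, and now let $X_k$ refer to $\gamma_\ell$. The vectors $\tau_\ell^j\phi_j$ are asymptotically orthonormal. As in \eqref{bessel}, the sum over $j$ of $m^2T_{\phi_j}+V_{\phi_j}$ is therefore at most $1+o(1)$ times
\[
m^2\int_0^\infty\frac{n_{\gamma_\ell}(p)}p\,dp+\int_0^\infty\big\|\id_{(0,\kappa_0)}X_k\id_{\{|p|>\kappa_0\}}\big\|_2^2\,\frac{dk}{k^2}\,.
\]
The same argument for the charge conjugate sequence accounts for $n_{\gamma^j}(0-)$. It involves $n_{\gamma_\ell}$ on the negative half-line and the block $\id_{\{|p|>\kappa_0\}}X_k\id_{(-\kappa_0,0)}$. The two blocks of $X_k$ are disjoint, so adding the bounds \eqref{onecost} proves \eqref{cost}.

\subsection{Step 4. The number of antiquarks}
In Step~3, take $B=1$ and let $\gamma_\ell$ be the minimizer $\gamma_{m_\ell}$, dilated so that $P=1$. Dilations do not change the number of antiquarks. By \eqref{cost} and Step~2, $\sum_j\nu(\gamma^j)\le8/\pi^2$, so all inequalities in \eqref{chain} are equalities. Hence one cluster, say $\gamma^1$, is a translate and dilate of $\gamma_0$ with $P(\gamma^1)=1$, and all others equal $\Pi$.

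Apply \eqref{lsc1} to $h=\kappa\id_{\{p<-\kappa\}}$ and to $|p|-h$. This shows that $\int_{p<-\kappa}n_{\gamma_\ell}\to\int_{p<-\kappa}n_{\gamma^1}$ for every $\kappa>0$. By \eqref{soft2}, the same holds for $\kappa=0$.

It remains to compute the limit. We have $w_0-1=-2\sech^2x+2i(\sech x)'$, and its Fourier transform satisfies
\[
\frac{|g(r)|^2}{2\pi}=\frac{4r^2e^{\pi r}}{\sinh^2(\pi r)}\,.
\]
By \eqref{nw},
\[
\int_{-\infty}^0n_{\gamma_0}(p)\,dp=\int_0^\infty\frac{4r^3e^{-\pi r}}{\sinh^2(\pi r)}\,dr=\frac{96}{\pi^4}\sum_{j=1}^\infty\frac j{(2j+1)^4}=\frac{42\,\zeta(3)}{\pi^4}-\frac12\,.
\]
Every sequence $m_\ell\to0$ has a subsequence along which this limit is attained. This proves \eqref{eq:sea}, and with it Theorem~\ref{thm:chiral}.

\end{document}
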